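\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\Rs}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\bv}{\mathbf v}
\newcommand{\bS}{\mathbf S}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Time delay for the Dirac equation without regularity of the initial state.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

We prove that the time delay of a Dirac particle of mass $m\ge0$, defined by sojourn times in balls, exists and equals the Eisenbud-Wigner time delay for every $f\in L^2(\mathbb R^3;\mathbb C^4)$ with $m|\xi|^{-1}\hat f\in L^2$. No smoothness, decay or energy cutoff is required of $f$, and for $m=0$ every state is allowed. The potential is any Hermitian matrix function with a bounded, non-increasing radial majorant $\mu$ such that $\int_0^\infty r\mu(r)dr<\infty$. Threshold resonances and eigenvalues are permitted. Examples show that the decay condition and the low energy condition are optimal, and that boundedness cannot be replaced by an $L^p$ condition. For general perturbations, we extend the theorem of Naumkin and Weder from the Sobolev space of order $3/2+\varepsilon$ and weight $2$ to order $0$ and weight $1$.

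\section{Introduction.}

This paper is about the set of states for which the time delay of a Dirac particle exists. The free and the perturbed Hamiltonians act in $L^2=L^2(\mathbb R^3;\mathbb C^4)$ and are
\[
H_0=D+m\beta,\qquad H=H_0+V,\qquad D=\alpha\cdot p,\qquad p=-i\nabla,
\]
where $m\ge0$, $V(x)$ is a measurable Hermitian $4\times4$ matrix function, and, in terms of the Pauli matrices,
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
We write $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ and $\bS=W_+^*W_-$. Let $\chi_R$ be the characteristic function of $\{|x|<R\}$. The free and the perturbed sojourn times in this ball are
\[
\T_{0,R}(f)=\int_{-\infty}^\infty\|\chi_Re^{-itH_0}f\|^2dt,\qquad
\T_R(f)=\int_{-\infty}^\infty\|\chi_Re^{-itH}f\|^2dt .
\]
The \emph{local} and the \emph{global time delay} of the incoming state $f$ are
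\[
\delta_R\T(f)=\T_R(W_-f)-\T_{0,R}(f),\qquad \delta\T(f)=\lim_{R\to\infty}\delta_R\T(f).
\]
Let $\Lambda=\{E\in\mathbb R:|E|>m\}$, let $f_E$ be the component of $f$ at energy $E$ in the spectral representation of $H_0$, and let $S(E)$ be the scattering matrix (see Section \ref{BN}). One wants to know for which $f$ and $V$ the limit exists and satisfies the Eisenbud-Wigner formula
\begin{equation}\label{EW}
\delta\T(f)=\int_\Lambda\la f_E,T(E)f_E\ra\,dE,\qquad T(E)=-iS(E)^*\frac{d}{dE}S(E).
\end{equation}

For the Schr\"odinger equation the question goes back to \cite{Wig,Smi}; see \cite{JSM,Mar,Jen} for early rigorous work. Amrein and Cibils \cite{AC} proved \eqref{EW} under regularity assumptions on $f$ and $\bS f$, which were verified in \cite{ACS} for potentials decaying faster than $|x|^{-2}$. Slower decay, with conditions on derivatives of the potential, is treated in \cite{Nak,MSA}, and more general free Hamiltonians in \cite{Tie}. Richard and Tiedra de Aldecoa \cite{RT1,RT2} gave an abstract theory that includes the free Dirac operator. It uses smooth localization functions, and states of weight $2$ with compact energy support away from thresholds.

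The closest work is that of Naumkin and Weder \cite{NW}, who treated the Dirac equation with the cutoff $\chi_R$. Let $L^2_s=\la x\ra^{-s}L^2$ and $\mathcal H^\sigma_s=\la x\ra^{-s}\mathcal H^\sigma$, where $\mathcal H^\sigma$ is the Sobolev space and $\la x\ra=(1+|x|^2)^{1/2}$. Their main result \cite[Theorem 1.1]{NW} gives the existence of $\delta\T(f)$ if $f,\bS f\in\mathcal H_2^{3/2+\varepsilon}$ and
\begin{equation}\label{L1}
\int_{-\infty}^0\|(W_--e^{itH}e^{-itH_0})f\|\,dt+\int_0^\infty\|(W_+-e^{itH}e^{-itH_0})\bS f\|\,dt<\infty .
\end{equation}
They verify these hypotheses for a class of potentials decaying like $|x|^{-\rho}$, $\rho>2$, when $f\in L^2_s$, $s>2$, has compact energy support away from thresholds and eigenvalues \cite[Theorem 1.5]{NW}. All the proofs of \eqref{EW} for non-radial potentials that we know of require some spatial decay of the state.

We show that for such decay of the potential the hypotheses on $f$ and $\bS f$, and also \eqref{L1}, can be dropped. Let $\bv=|p|(p^2+m^2)^{-1/2}$ be the speed, and put
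\[
\mathcal D=\operatorname{Dom}(\bv^{-1})=\{f\in L^2:\ m|\xi|^{-1}\hat f\in L^2\}.
\]
If $m=0$, then $\mathcal D=L^2$. In general $\mathcal D$ contains every $f\in L^2$ whose Fourier transform is bounded near the origin, and by Hardy's inequality it contains $L^2_1$. We consider two classes of potentials.

\begin{condition}\label{C1}
$|V(x)|\le\mu(|x|)$, where $\mu$ is bounded, non-increasing, and $\int_0^\infty r\mu(r)\,dr<\infty$.
\end{condition}

\begin{condition}\label{C2}
For some $\rho>2$, multiplication by $\la x\ra^\rho V$ is compact from $\mathcal H^1$ to $L^2$.
\end{condition}

Condition \ref{C2} allows local singularities. It holds for all the potentials in \cite[Theorem 1.5]{NW}. Our main result is the following.

\begin{theorem}\label{T1}
(i) Assume Condition \ref{C1}. Then $S(E)$ is continuously differentiable in norm on $\Lambda$. For every $f\in\mathcal D$ the time delay $\delta\T(f)$ exists, it is given by \eqref{EW} with an absolutely convergent integral, and
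\[
\sup_{R>0}|\delta_R\T(f)|\le C\|\bv^{-1}f\|^2 .
\]
(ii) Assume Condition \ref{C2}. Then $S(E)$ is continuously differentiable in norm on $\Lambda\setminus\sigma_p(H)$. The time delay exists and \eqref{EW} holds for every $f\in L^2$ whose energy support is a compact subset of $\Lambda\setminus\sigma_p(H)$.
\end{theorem}

Part (i) makes no assumption of smallness or continuity on $V$, and no assumption on the thresholds $\pm m$. Its three hypotheses are the decay of $V$, the condition $f\in\mathcal D$, and the boundedness of $V$. Each is sharp in the following sense.

\begin{theorem}\label{T2}
(i) Let $\mu\geq0$ be bounded and non-increasing with $\int_0^\infty r\mu(r)dr=\infty$, and let $\mathcal I\subset(m,\infty)$ be a compact interval of positive length. There are a potential with $|V(x)|\le\min(\mu(|x|),\la x\ra^{-2})$ and a state $f\in L^2$ with energy support in $\mathcal I$ such that $\delta_R\T(f)$ is unbounded as $R\to\infty$.

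(ii) Let $m>0$. There is a bounded, compactly supported potential with the following property. For every $s<1$ and every continuous $\varrho>0$ on $(0,1]$ with $\lim_{v\to0}v\varrho(v)=0$, there is $f\in L^2_s\cap\operatorname{Dom}\varrho(\bv)$, with $\hat f$ compactly supported, such that $\delta_R\T(f)$ is unbounded as $R\to\infty$.

(iii) There are a compactly supported potential that belongs to $L^q$ for all $q<\infty$ and a state $f\in L^2$ with energy support in $[m+1,\infty)$ such that $\delta_R\T(f)=+\infty$ for all $R\ge2$.
\end{theorem}

\begin{remark}
Theorem \ref{T2}(i) concerns the validity of \eqref{EW} for all states. It does not exclude slower decay of $V$ when the state is localized.
\end{remark}

The main theorem of \cite{NW} does not require $H-H_0$ to be a potential. Our method improves it in that generality too. For $f\in L^2_1$ define the mean arrival time
\[
\mathfrak t(f)=-\Re\sum_{j=1}^3\big(H_0\,p_j|p|^{-2}f,\ x_jf\big).
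\]

\begin{theorem}\label{T3}
Let $H$ be any self-adjoint operator in $L^2$ for which $W_\pm$ exist and are complete. If $f,\bS f\in L^2_1$ and \eqref{L1} holds, then $\delta\T(f)$ exists and equals $\mathfrak t(\bS f)-\mathfrak t(f)$. If moreover $S(E)$ is continuously differentiable on an open set outside of which $f_E$ vanishes, then \eqref{EW} holds.
\end{theorem}

\begin{remark}
With the operator $\mathbf A_0$ of \cite{NW}, $\mathfrak t(\bS f)-\mathfrak t(f)$ is the quadratic form of $-H_0\bS^*[\mathbf A_0,\bS]$. This is the operator $\mathbf T$ of \cite[Theorem 1.1]{NW}, provided that the prefactor $H_0$ in the formula given there is read as $|H_0|$.
\end{remark}

Let us describe the proof of Theorem \ref{T1}. In \cite{AC,NW} the time axis is cut at $t=0$, and the two resulting terms are expanded separately. Each term contains a mean arrival time, which is finite only for localized states. We do not cut the time axis. The form $\delta_R\T$ is then given by a family of bounded operators $\tau_R(E)$, and the task is to bound them uniformly in $R$. An identity of Rellich type expresses $\tau_R(E)$ as a virial integral plus terms on the sphere $|x|=R$. The part of order $R$ cancels by unitarity. The remainder contains one angular derivative, which can always be put on the scattered wave, where it costs one moment of $V$. To integrate over all energies we also need a bound on the scattering solutions. At high energy it comes from a multiplier estimate. At the thresholds the resolvent may be singular, and we use the unitarity of $S(E)$ instead.

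Section 2 collects the notation and the known facts that we use. Section 3 gives the asymptotics of $\tau_R(E)$, and Section 4 the bound on the scattering solutions. The three theorems are proved in Section 5.

\section{Basic notions.}\label{BN}

Scalar products are antilinear in the first argument. We write $(\cdot,\cdot)$ for integrals over $\mathbb R^3$, and $\la\cdot,\cdot\ra$ for the scalar product of $\mathbb C^4$ or $L^2(\mathbb S^2;\mathbb C^4)$. The Fourier transform is unitary, and $x=r\omega$ with $r=|x|$. Let $A_0=\{|x|<1\}$, $A_j=\{2^{j-1}\le|x|<2^j\}$ for $j\geq1$, and
\[
\|g\|_B=\sum_j2^{j/2}\|g\|_{L^2(A_j)},\quad
\|g\|_Y=\sum_j2^{3j/2}\|g\|_{L^2(A_j)},\quad
\|u\|_{B^*}=\sup_j2^{-j/2}\|u\|_{L^2(A_j)} .
\]
Then $Y\subset B\cap L^1$. Under Condition \ref{C1} the numbers $c_j=4^j\|V\|_{L^\infty(A_j)}$ are summable, so $V$ is bounded from $B^*$ to $Y$.

Since $\|\nabla u\|=\|Du\|$, a cutoff gives
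\begin{equation}\label{ell}
\|\nabla u\|_{L^2(L<|x|<2L)}\le \|Du\|_{L^2(L/2<|x|<4L)}+CL^{-1}\|u\|_{L^2(L/2<|x|<4L)},
\end{equation}
and the analogous estimate in balls. For $\nu=1,2$ and $g$ supported in $A_j$,
\begin{equation}\label{block}
\||x|^{-\nu}*g\|_{L^2(A_i)}\le C\,2^{3(i+j)/2-\nu\max(i,j)}\|g\| .
\end{equation}
This follows from Young's inequality if $|i-j|\le1$, and from the size of the kernel otherwise. In particular,
\begin{equation}\label{riesz}
\||x|^{-2}*g\|+\||x|^{-1}*g\|_{B^*}\le C\|g\|_Y .
\end{equation}

For $E\in\Lambda$ put
\[
k=\sqrt{E^2-m^2},\qquad\lambda=k\operatorname{sgn}E,\qquad v=\lambda/E,\qquad N=\big((E+m\beta)/\lambda\big)^{1/2}.
\]
The two eigenvalues of the positive matrix $N$ have product one, so $N\alpha_jN=\alpha_j$. We have
\begin{equation}\label{N}
N(H_0-E)N=D-\lambda,\qquad|N^{\pm1}|^2\le\frac2v,\qquad\frac{dN}{dE}=-\frac m{2k^2}\beta N .
\end{equation}
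Let $\Pi(\omega)=(1+\alpha\cdot\omega)/2$ and $\h=\{a\in L^2(\mathbb S^2;\mathbb C^4):\Pi a=a\}$. The matrix
\[
P(E,\omega)=vN\Pi(\omega)N=(E+m\beta+\lambda\alpha\cdot\omega)/(2E)
\]
is the eigenprojection of the symbol of $H_0$ at $\xi=\lambda\omega$ for the eigenvalue $E$. Define $f_E=\Gamma(E)f\in\h$ by
\begin{equation}\label{Gamma}
f_E(\omega)=\lambda\Pi(\omega)N\hat f(\lambda\omega),\qquad\text{so that}\qquad
\|f_E\|^2=\frac{k^2}v\int_{\mathbb S^2}|P(E,\omega)\hat f(\lambda\omega)|^2d\omega .
\end{equation}
As $d\lambda/dE=1/v$, the map $f\mapsto f_E$ is unitary from $L^2$ onto $L^2(\Lambda;\h)$, and it diagonalizes $H_0$. The fibers used in \cite{NW} are the images of $\h$ under $U=v^{1/2}N$, with $\omega\to-\omega$ if $E<0$. Since $\Pi U\,(dU/dE)\Pi=0$, this identification does not affect $T(E)$. The adjoint of $\Gamma(E)$ gives the free solutions
\[
\psi_0=\Gamma(E)^*a=N\Psi_0,\qquad\Psi_0(x)=(2\pi)^{-3/2}\lambda\int_{\mathbb S^2}e^{i\lambda\omega\cdot x}a(\omega)\,d\omega .
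\]

Let $\Phi_\lambda(x)=e^{i\lambda|x|}/(4\pi|x|)$ and $\Rs^\pm G=(D+\lambda)\Phi_{\pm\lambda}*G$. The boundary values of the free resolvent are
\[
R_0(E\pm i0)g=(H_0+E)\Phi_{\pm\lambda}*g=N\Rs^\pm Ng,
\]
and their difference is $2\pi i\Gamma(E)^*\Gamma(E)g$. We use the Agmon-H\"ormander estimates \cite{AH}, with a constant independent of $\lambda$ (see \cite{PV} for the uniformity):
\begin{equation}\label{AH}
\|\Psi_0\|_{B^*}+k^{-1}\|\nabla\Psi_0\|_{B^*}\le C\|a\|,\qquad\|\Rs^\pm G\|_{B^*}\le C\|G\|_B .
\end{equation}
If $\Psi=\Psi_0-\Rs^+G$ and $b=a-2\pi i\Gamma(E)N^{-1}G$, then
\begin{equation}\label{far}
r\Psi(r\omega)=-i(2\pi)^{-1/2}\big(e^{i\lambda r}b(\omega)-e^{-i\lambda r}a(-\omega)\big)+\epsilon(r,\omega).
\end{equation}
For smooth $a$ and $G\in C_0^\infty$, stationary phase shows that $\epsilon$ and its angular derivatives are $O(1/r)$. By \eqref{AH} and density, $L^{-1}\int_L^{2L}\|\epsilon(r)\|^2dr\to0$ for all $a\in\h$, $G\in B$. The vectors $b(\omega)$ and $a(-\omega)$ are orthogonal, since they belong to the eigenvalues $1$ and $-1$ of $\alpha\cdot\omega$.

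Next we recall stationary scattering theory \cite{BH,Yaf}; see also \cite[Section 2]{NW}. Let $\la x\ra^\rho V:\mathcal H^1\to L^2$ be compact for some $\rho>1$. Then $W_\pm$ exist and are complete, $H$ has no singular continuous spectrum, and $\sigma_p(H)$ is discrete in $\Lambda$. For $E\in\Lambda\setminus\sigma_p(H)$ the scattering solution $\psi=\psi(E,a)=\psi_0-(H-E-i0)^{-1}V\psi_0$ defines a bounded map from $\h$ to $\mathcal H^1_{-s}$, $s>1/2$, which is norm continuous in $E$. It satisfies
\begin{equation}\label{LS}
\psi=\psi_0-R_0(E+i0)V\psi,\qquad S(E)a=a-2\pi i\Gamma(E)V\psi ,
\end{equation}
and $S(E)$ is unitary. Thus $\Psi=N^{-1}\psi$ has the form considered in \eqref{far}, with $G=NV\psi$ and $b=S(E)a$. If $|V|\le C\la x\ra^{-\rho}$, $\rho>1$, then $H$ has no eigenvalues in $\Lambda$ \cite{BG}. By \eqref{N}, this last statement does not depend on the value of $m$.

Under either of Conditions \ref{C1} and \ref{C2}, the operators $1_{A_j}V:\mathcal H^1\to L^2$ are compact, and $\sum4^j\|1_{A_j}V\|_{\mathcal H^1\to L^2}<\infty$. By \eqref{LS}, \eqref{AH} and \eqref{ell}, $\psi$ and $\nabla\psi$ are bounded in $B^*$ for $\|a\|\le1$, locally uniformly in $E$. Hence $V\psi=\sum1_{A_j}V\psi$ converges uniformly in $Y$, and
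\begin{equation}\label{comp}
a\mapsto V\psi(E,a)\quad\text{is compact from $\h$ to $Y$ and norm continuous in $E\in\Lambda\setminus\sigma_p(H)$.}
\end{equation}

If $f$ has compact energy support in $\Lambda\setminus\sigma_p(H)$, the eigenfunction expansion reads $e^{-itH}W_-f=\int e^{-itE}\psi(E,f_E)dE$. Plancherel's theorem gives
\[
\T_R(W_-f)=2\pi\int_\Lambda\|\chi_R\psi(E,f_E)\|^2dE .
\]
By truncation in energy, this extends to every $f\in L^2$ for which the right side is finite. The same applies to $\T_{0,R}$. So, when both integrals are finite,
\begin{equation}\label{tau}
\delta_R\T(f)=\int_\Lambda\la f_E,\tau_R(E)f_E\ra\,dE,\qquad
\la a,\tau_R(E)a\ra:=2\pi\int_{|x|<R}\big(|\psi|^2-|\psi_0|^2\big)dx .
\end{equation}
By \eqref{AH} we also have
\begin{equation}\label{smooth}
\T_{0,R}(f)\le CR\|\bv^{-1/2}f\|^2,\qquad R\ge1 .
\end{equation}

\section{Asymptotics for $\tau_R(E)$.}

In this section the constants $C$ depend only on $m$. Let $\mathbf L=x\wedge p$ and $\Sigma_j=\operatorname{diag}(\sigma_j,\sigma_j)$. The total angular momentum $\mathbf M=\mathbf L+\Sigma/2$ commutes with $D$ and $\beta$. In $L^2(\mathbb S^2;\mathbb C^4)$ consider
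\[
\kappa=\beta(1+\Sigma\cdot\mathbf L),\qquad J=i\alpha\cdot\omega,\qquad\gamma=\beta J .
\]
Then $J^*=-J$, $J^2=-1$, $J\beta=-\beta J$ and $\gamma^*=\gamma=\gamma^{-1}$. The self-adjoint operator $\kappa$ commutes with $\beta$ and $J$, and $\kappa^2=\mathbf M^2+1/4\ge1$. If $w(r)=r\Psi(r\,\cdot)$, then $rD\Psi=-J(w'-\beta\kappa w/r)$. See \cite[Section 4.6]{Th}.

Let $\Psi\in\mathcal H^1_{loc}$ solve $(D-\lambda)\Psi=-G$, and put $h(r)=rG(r\,\cdot)$. The equation becomes
\begin{equation}\label{ode}
w'=J\big((\lambda+\gamma\kappa/r)w-h\big).
\end{equation}
We associate with $w$ the real functions
\[
q=\la w,\beta w\ra,\quad z=\la w,\gamma w\ra,\quad y=\la w,\kappa\gamma w\ra,\quad
\En=\|w\|^2+\frac y{\lambda r},\quad Q=\frac{r\En}v-\frac{mz}{2k^2}.
\]

\begin{lemma}\label{L:id}
These functions are locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{der}
\begin{gathered}
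\lambda\En'=-\frac y{r^2}+2\Re\la w',h\ra,\qquad z'=-2\lambda q+2\Re\la w,\beta h\ra,\\
q'=2\lambda z+\frac2r\la w,\kappa w\ra-2\Re\la w,\gamma h\ra .
\end{gathered}
\end{equation}
Moreover $Q(0+)=0$, and for $0\le R_1<R$,
\begin{equation}\label{rel}
\int_{R_1<|x|<R}|N\Psi|^2dx=Q(R)-Q(R_1)+\frac1{k^2}\int_{R_1}^R\Re\la m\beta w-2Erw',h\ra\,dr .
\end{equation}
\end{lemma}

\begin{proof}
By Hardy's inequality, $w'$, $w/r$ and $\kappa w/r$ are square integrable on bounded intervals. We may therefore compute in each eigenspace of $\kappa$, sum in $L^1_{loc}(0,\infty)$, and take continuous representatives. We have $\lambda\En=\la w,(\lambda+\gamma\kappa/r)w\ra$ and $(\lambda+\gamma\kappa/r)w=h-Jw'$. Since $\Re\la w',Jw'\ra=0$, this gives the first formula in \eqref{der}. The other two follow from \eqref{ode} and the relations $J\gamma=\beta$, $\gamma J=-\beta$, $\gamma\beta=-J$.

The first formula implies $(r\En)'=\|w\|^2+2\lambda^{-1}r\Re\la w',h\ra$. Together with the formula for $z'$ and $\|Nw\|^2=(E\|w\|^2+mq)/\lambda$, this proves \eqref{rel} for $R_1>0$. It follows that $Q(0+)$ exists. This limit is zero because $\int_0^1|Q|r^{-2}dr<\infty$.
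\end{proof}

Let $(\mathcal Pa)(\omega)=\beta a(-\omega)$ be the parity, a self-adjoint unitary operator in $\h$. For an operator $X$ write $\Im X=(X-X^*)/2i$. The main result of this section is the following.

\begin{theorem}\label{T:fix}
Assume Condition \ref{C1} or \ref{C2}, and let $E\in\Lambda\setminus\sigma_p(H)$. For all $R>0$ and $a\in\h$,
\begin{equation}\label{bound}
|\la a,\tau_R(E)a\ra|\le Cv^{-1}\big(v^{-1/2}\|a\|+\|V\psi\|_Y\big)\|V\psi\|_Y .
\end{equation}
As $R\to\infty$, in operator norm,
\begin{equation}\label{asym}
\tau_R(E)=T(E)-\frac m{k^2}\Im\big(e^{2i\lambda R}\,\mathcal P(S(E)-I)\big)+o(1).
\end{equation}
\end{theorem}

For a single partial wave of the Schr\"odinger equation, an oscillating term of this kind is classical \cite{Wig,Smi,Mar}.

We need some more notation. For $a\in\h$ and $G\in Y$, let $w$ and $w_0$ correspond to $\Psi=\Psi_0-\Rs^+G$ and $\Psi_0$. A subscript $0$ marks quantities formed from $w_0$, and a tilde marks differences: $\tilde y=y-y_0$, and so on. Put
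\[
r_0=\max(1,k^{-1}),\qquad[u]^2=\sup_{L\ge r_0}\frac1L\int_L^{2L}\|u(r)\|^2dr,\qquad
\Theta=\big(\|a\|+\min(1,k)\|G\|_Y\big)\|G\|_Y .
\]
The Cauchy-Schwarz inequality on dyadic intervals gives
\begin{equation}\label{pair}
\int_{r_0}^\infty r\|u\|\,\|h\|\,dr\le C[u]\,\|G\|_Y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:fix}]
We use Lemmas \ref{L:ext}, \ref{L:bdy} and \ref{L:vir} below. Let $g=V\psi$ and $G=Ng$. By \eqref{der}, \eqref{pair} and Lemmas \ref{L:ext} and \ref{L:bdy}, $\tilde\En'$ is integrable at infinity. The mean of $\tilde y/r$ over $[L,2L]$ tends to zero by Lemma \ref{L:bdy}. So by \eqref{far} the mean of $\tilde\En$ tends to $(\|S(E)a\|^2-\|a\|^2)/2\pi=0$. Therefore
\begin{equation}\label{tail}
R\tilde\En(R)=\frac R\lambda\int_R^\infty\Big(\frac{\tilde y}{r^2}-2\Re\la w',h\ra\Big)dr .
\end{equation}
By Lemma \ref{L:bdy} and \eqref{comp}, this tends to zero uniformly for $\|a\|\le1$. Subtract the identities \eqref{rel} for $\Psi$ and $\Psi_0$, with $R_1=0$. Lemma \ref{L:bdy} gives the asymptotics of $\tilde z(R)$, and Lemma \ref{L:vir} gives the limit of the integral. The result is \eqref{asym}.

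We turn to \eqref{bound}. For $R\ge r_0$, \eqref{tail}, \eqref{pair} and Lemmas \ref{L:ext} and \ref{L:bdy} give $|R\tilde\En(R)|\le C\Theta$ and $|\tilde z(R)|\le Ck\Theta$. Now use \eqref{rel} with $R_1=r_0$. Since $1/r_0\le k$ and $m/k\le|E|/k=1/v$,
\[
\Big|\int_{r_0<|x|<R}(|\psi|^2-|\psi_0|^2)dx\Big|\le Cv^{-1}\Theta .
\]
This is bounded by the right side of \eqref{bound}, because $\|G\|_Y\le(2/v)^{1/2}\|g\|_Y$ and $\min(1,k)\le Cv$.

It remains to estimate $\int_{|x|<r_0}(2|\psi_0||\phi|+|\phi|^2)dx$, where $\phi=R_0(E+i0)g$. For $k\ge1$, \eqref{AH} suffices. For $k<1$ we use that $|\psi_0|\le Ckv^{-1/2}\|a\|$, and that the convolution kernel of $R_0(E+i0)$ is bounded by $C(|x|^{-2}+|E||x|^{-1})$. With \eqref{riesz} we get
\[
\int_{|x|<1/k}|\phi|\le C\Big(\frac1k+\frac{|E|}{k^2}\Big)\|g\|_{L^1}\le\frac C{kv}\|g\|_Y,\qquad
\int_{|x|<1/k}|\phi|^2\le C\Big(1+\frac{E^2}k\Big)\|g\|_Y^2\le\frac Cv\|g\|_Y^2 .
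\]
This proves \eqref{bound}.
\end{proof}

We now prove the three lemmas. The first one shows that the scattered wave gains an angular derivative.

\begin{lemma}\label{L:ext}
For all $a\in\h$ and $G\in Y$,
\[
[w_0]+[w]+k^{-1}[w']\le C\big(\|a\|+\min(1,k)\|G\|_Y\big),\qquad[\kappa(w-w_0)]\le Ck\|G\|_Y .
\]
\end{lemma}

\begin{proof}
By \eqref{AH}, \eqref{ell} and $1/r_0\le k$,
\begin{equation}\label{ext}
[r\Rs^+G]+k^{-1}[r\nabla\Rs^+G]\le C\|G\|_B .
\end{equation}
If $k<1$, the right side can be replaced by $Ck\|G\|_Y$. Indeed, let $G_1=\chi_{r_0/2}G$. Then $\|G-G_1\|_B\le Ck\|G\|_Y$. For $|x|\ge1/(2k)$ the kernel of $\Rs^+$ is $O(k/|x|)$ and its gradient is $O(k^2/|x|)$. So the contribution of $G_1$ is at most $Ck\|G\|_{L^1}$. As $w'=r\partial_r\Psi+\Psi$, the first estimate follows, with \eqref{AH} for the free part.

Since $\mathbf M$ commutes with $\Rs^+$ and $\mathbf L=-p\wedge x$,
\[
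\mathbf M\Rs^+G=-p\wedge\Rs^+(xG)+\tfrac12\Rs^+\Sigma G ,
\]
first for $G\in C_0^\infty$ and then by density. Apply \eqref{ext}, and use $\|xG\|_B\le C\|G\|_Y$ and $\kappa^2=\mathbf M^2+1/4$.
\end{proof}

\begin{lemma}\label{L:bdy}
For all $a\in\h$, $G\in Y$ and $R\ge r_0$,
\begin{equation}\label{bdy}
R\int_R^\infty\frac{|\tilde y|}{r^2}dr+|\tilde z(R)|\le Ck\Theta .
\end{equation}
Let $E$ be fixed and let $b$ be as in \eqref{far}. As $R\to\infty$,
\begin{equation}\label{lim}
R\int_R^\infty\frac{\tilde y}{r^2}dr\to0,\qquad
\tilde z(R)-\frac1\pi\Im\big(e^{2i\lambda R}\la\mathcal Pa,b-a\ra\big)\to0,
\end{equation}
uniformly for $a$ in bounded sets and $G$ in compact subsets of $Y$.

For each fixed $a$ in the domain of $\kappa$, \eqref{bdy} and \eqref{lim} also hold with $\tilde y,\ \tilde z,\ b-a,\ k\Theta$ replaced by $y_0,\ z_0,\ a,\ \|\kappa a\|\|a\|$.
\end{lemma}

\begin{proof}
If $X$ is one of $\beta,\gamma,\kappa,\kappa\gamma$, then
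\[
|\la w,Xw\ra-\la w_0,Xw_0\ra|\le\|\kappa(w-w_0)\|\,\|w+w_0\| .
\]
By Lemma \ref{L:ext}, the mean of this over $[L,2L]$ is at most $Ck\Theta$ for $L\ge r_0$. Dyadic summation gives the bound for $\tilde y$. Next let $\varphi=e^{2i\lambda r}(\tilde q+i\tilde z)$. By \eqref{der},
\[
|\varphi'|\le\frac2r|\la w,\kappa w\ra-\la w_0,\kappa w_0\ra|+4\|w\|\|h\| .
\]
Using \eqref{pair} and $1/R\le k$, we see that both the mean of $|\varphi|$ and the variation of $\varphi$ on $[R,2R]$ are at most $Ck\Theta$. This bounds $|\varphi(R)|$ and proves \eqref{bdy}.

Suppose that $a$ is smooth and $G\in C_0^\infty$. The operators $\gamma$ and $\kappa\gamma$ interchange the two eigenspaces of $J$. So \eqref{far} gives, with a constant $c$,
\[
z=\pi^{-1}\Im\big(e^{2i\lambda r}\la\mathcal Pa,b\ra\big)+O(1/r),\qquad y=\Re(ce^{2i\lambda r})+O(1/r),
\]
and likewise for $w_0$. This implies \eqref{lim} for such $a$ and $G$.

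Suppose in addition that $G$ lies in finitely many eigenspaces of $\mathbf M^2$. By rotation invariance, the expressions in \eqref{lim} then depend only on the projection of $a$ on a finite dimensional space of smooth functions. So the convergence is uniform for bounded $a$. Such $G$ are dense in $Y$. By \eqref{bdy}, the expressions in \eqref{lim} are quadratic forms on $\h\times Y$ that are bounded uniformly in $R$, and hence equicontinuous on bounded sets. This proves \eqref{lim} in general.

For the last assertion, note that $[\kappa w_0]\le C\|\kappa a\|$ by \eqref{AH} and rotation invariance. Repeat the proof of \eqref{bdy} with the pair $(w_0,0)$ in place of $(w,w_0)$, and approximate $a$ by smooth elements of $\h$ in the graph norm of $\kappa$.
\end{proof}

The last lemma is a form of Lavine's formula \cite{Lav,Nak} in which no derivative falls on $V$. As for the Schr\"odinger equation, it comes from comparing two energies by a dilation (see \cite{Jen}).

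\begin{lemma}\label{L:vir}
Under Condition \ref{C1} or \ref{C2}, $S(E)$ is continuously differentiable in norm on $\Lambda\setminus\sigma_p(H)$. With $G=NV\psi(E,a)$,
\[
\la a,T(E)a\ra=\frac{2\pi}{k^2}\int_0^\infty\Re\la m\beta w-2Erw',h\ra\,dr .
\]
\end{lemma}

\begin{proof}
Let $E_1$ be close to $E$, let $a_1\in\h$, and mark the corresponding objects by the subscript $1$. Put $\theta=\lambda/\lambda_1$. The function $w_1(\theta r)$ solves \eqref{ode} with parameter $\lambda$ and source $\theta h_1(\theta r)$. Hence
\[
\frac d{dr}\la w_1(\theta r),Jw(r)\ra=\la w_1(\theta r),h(r)\ra-\la\theta h_1(\theta r),w(r)\ra .
\]
The differentiated function vanishes at $0$. By \eqref{far}, its limit at infinity is $\frac i{2\pi}(\la b_1,b\ra-\la a_1,a\ra)$. Integrate, put $U_\theta u(x)=\theta u(\theta x)$, and use $(\psi_1,V\psi)=(V\psi_1,\psi)$. We obtain
\begin{equation}\label{green}
\frac i{2\pi}\la a_1,(S(E_1)^*S(E)-I)a\ra
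=\big((U_\theta NN_1^{-1}-I)\psi_1,V\psi\big)-\big(V\psi_1,(U_{1/\theta}N_1N^{-1}-I)\psi\big).
\end{equation}
By \eqref{N}, the derivatives of $U_\theta NN_1^{-1}$ and $U_{1/\theta}N_1N^{-1}$ with respect to $E_1$ at $E$ are $X$ and $-X$, where
\[
X=k^{-2}\big(m\beta/2-E(x\cdot\nabla+1)\big).
\]
To differentiate \eqref{green}, use
\[
((U_\theta-I)u,g)=\int_1^\theta\big((x\cdot\nabla+1)u,\ t^{-3}g(\cdot/t)\big)dt .
\]
For $\|a\|\le1$ and energies near $E$, the functions $(x\cdot\nabla+1)\psi$ are bounded in the dual of $Y$. They are continuous in the energy in $L^2_{loc}$, uniformly in $a$. By \eqref{comp}, the functions $V\psi$ stay in a compact subset of $Y$. On such a set the tails are uniformly small and dilations are uniformly continuous. Thus \eqref{green}, divided by $E_1-E$, converges uniformly for $\|a\|,\|a_1\|\le1$ to
\[
(X\psi(E,a_1),V\psi(E,a))+(V\psi(E,a_1),X\psi(E,a)).
\]
For the same reasons this form is norm continuous in $E$. Finally $i(dS^*/dE)S=T$ by unitarity, and we take $a_1=a$.
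\end{proof}

\section{Bounds for the scattering solutions.}

\begin{proposition}\label{P:psi}
Under Condition \ref{C1}, $\|\psi(E,a)\|_{B^*}\le Cv^{-1/2}\|a\|$ for all $E\in\Lambda$ and $a\in\h$.
\end{proposition}

For continuous potentials and regular thresholds, uniform resolvent bounds were proved by Erdo\u gan, Goldberg and Green \cite{EGG}. We assume neither property. Since there are no eigenvalues in $\Lambda$, the proposition holds on compact subsets of $\Lambda$ by Section \ref{BN}. The remaining energies are covered by the next two lemmas. The first uses a Morawetz multiplier, as in \cite{PV}, with an exponential factor of the type introduced by Doi \cite{Doi} to absorb first order terms.

\begin{lemma}\label{L:high}
The bound of Proposition \ref{P:psi} holds for large $k$.
\end{lemma}

\begin{proof}
Let $k\ge1$, $\Psi=N^{-1}\psi$ and $G=NV\psi$. Then $|G|\le C_0\la x\ra^{-2}|\Psi|$, with $C_0$ independent of $E$. The equation gives $k|\Psi|\le\sqrt3|\nabla\Psi|+C_0|\Psi|$. So for large $k$,
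\begin{equation}\label{pt}
k|\Psi|\le2|\nabla\Psi|\quad\text{almost everywhere.}
\end{equation}
For a real vector field $F\in C_0^\infty$ let $A=F\cdot\nabla+\frac12\dv F$, which is skew-symmetric. Pair $(-\Delta-k^2)\Psi=-(D+\lambda)G$ with $A\Psi$. Using $(D+\lambda)\Psi=2\lambda\Psi-G$ and $\Re(AG,G)=0$, we get
\begin{equation}\label{mor}
\int\sum_{j,l}\partial_jF_l\Re\la\partial_j\Psi,\partial_l\Psi\ra
=\frac14\int(\Delta\dv F)|\Psi|^2-\Re\big(2\lambda A\Psi+[D,A]\Psi,\ G\big).
\end{equation}
This computation is valid for smooth $\Psi$ and $G=-(D-\lambda)\Psi$. It extends to $\mathcal H^1_{loc}$ because \eqref{mor} contains only first derivatives.

Take $F=\vartheta\,x/\la x\ra$, where $\vartheta=e^{-\nu/\la x\ra}$ and $\nu=1+8C_0^2$. Multiply $F$ by a smooth cutoff at scale $L$ and let $L\to\infty$. By \eqref{far}, \eqref{ell} and $\|S(E)a\|=\|a\|$,
\[
\limsup_{L\to\infty}L^{-1}\int_{L<|x|<2L}|\nabla\Psi|^2\le Ck^2\|a\|^2 .
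\]
So the derivatives of the cutoff contribute at most $Ck^2\|a\|^2$ on the left of \eqref{mor}. On the right their contribution tends to zero.

The symmetric matrix $(\partial_jF_l)$ has the eigenvalue $\vartheta\la x\ra^{-1}$ in the tangential directions and $\vartheta(\la x\ra^{-3}+\nu r^2\la x\ra^{-4})$ in the radial direction. The derivatives of $F$ are bounded, and $\Delta\dv F=O(\la x\ra^{-3})$. With \eqref{pt} we obtain
\begin{multline*}
\int\vartheta\Big(\frac{|\nabla\Psi|^2}{\la x\ra^2}+8C_0^2\frac{r^2|\partial_r\Psi|^2}{\la x\ra^4}\Big)\\
\le Ck^2\|a\|^2+4C_0\int\vartheta\,\frac{r|\partial_r\Psi|}{\la x\ra^2}\,\frac{|\nabla\Psi|}{\la x\ra}
+\frac{C_\nu}k\int\vartheta\frac{|\nabla\Psi|^2}{\la x\ra^2}.
\end{multline*}
All the integrals are finite. Since $4C_0st\le8C_0^2s^2+t^2/2$, the last two terms can be absorbed for large $k$. By \eqref{pt} again, $\|\la x\ra^{-1}\Psi\|\le C\|a\|$. Hence $\|G\|_B\le C\|a\|$, and \eqref{AH} completes the proof.
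\end{proof}

\begin{lemma}\label{L:low}
The bound of Proposition \ref{P:psi} holds for small $k$.
\end{lemma}

\begin{proof}
Otherwise there are $E_n\to E_*\in\{m,-m\}$ and $a_n\in\h$ such that $\psi_n=\psi(E_n,a_n)$ satisfies
\[
\|\psi_n\|_{B^*}=1,\qquad v_n^{-1/2}\|a_n\|\to0 .
\]
The free parts $\psi_{0,n}$ tend to zero in $B^*$. For $\zeta$ near $E_*$ with $\Im\zeta\ge0$, let $\lambda(\zeta)$ be the continuous root of $\zeta^2-m^2$ with $\Im\lambda\ge0$. It agrees with $\lambda$ on $\Lambda$. The resolvent kernel $\mathcal G_\zeta=(H_0+\zeta)\Phi_{\lambda(\zeta)}$ is bounded by $C(|x|^{-2}+|x|^{-1})$.

\emph{Step 1: a solution at the threshold.} The $\psi_n$ are bounded in $\mathcal H^1_{loc}$. Passing to a subsequence, $\psi_n\to u\in B^*$ in $L^2_{loc}$. As $\sum c_j<\infty$, the functions $g_n=V\psi_n$ converge in $Y$ to $g=Vu$. By \eqref{LS} and \eqref{riesz}, $1\le o(1)+C\|g_n\|_Y$. Thus
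\begin{equation}\label{zero}
g\ne0,\qquad u=-\mathcal G_{E_*}*g=-(D+\beta_*)\Phi_0*g,\qquad\beta_*:=m\beta+E_* .
\end{equation}
We claim that
\begin{equation}\label{mom}
\beta_*\int g\,dx=0 .
\end{equation}
This is trivial if $m=0$. Let $m>0$. Unitarity and \eqref{LS} give $\|\Gamma(E_n)g_n\|\le\|a_n\|/\pi$. By \eqref{Gamma},
\[
\int_{\mathbb S^2}|P(E_n,\omega)\hat g_n(\lambda_n\omega)|^2d\omega\le Cv_n^{-1}\|a_n\|^2\to0 .
\]
Since $P(E_n,\omega)=\beta_*/(2E_*)+O(k_n)$ and $\hat g_n\to\hat g$ uniformly, \eqref{mom} follows.

\emph{Step 2: decay of $u$.} By \eqref{mom}, in the term of \eqref{zero} that contains $\beta_*$ we may replace $|x-x'|^{-1}$ by $|x-x'|^{-1}-|x|^{-1}$. This kernel is $O(|x'||x|^{-2})$ for $|x'|\le|x|/2$. Put $u_j=2^{j/2}\|u\|_{L^2(A_j)}$. Then $u_j\le C2^j$ and $\|g\|_{L^2(A_j)}\le2^{-5j/2}c_ju_j$. Using also \eqref{block}, we find
\[
u_i\le C\sum_j\min(1,2^{i-j})\,c_ju_j .
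\]
Let $s_l=\sup_i\min(1,2^{l-i})u_i$, which is finite, and choose $j_0$ with $C\sum_{j>j_0}c_j\le1/2$. As $\min(1,2^{l-i})\min(1,2^{i-j})\le\min(1,2^{l-j})$, we get $s_l\le C\sum_{j\le j_0}c_ju_j+s_l/2$ for all $l$. Hence $(u_j)$ is bounded. In particular, $u\in L^2$ and $\la x\ra g\in L^1$.

\emph{Step 3: $u=0$.} For $g'\in Y$ and $\zeta\neq E_*$ put
\[
\Omega(\zeta,g')=(\zeta-E_*)^{-1}\big(g,(\mathcal G_\zeta-\mathcal G_{E_*})*g'\big).
\]
We show that $\Omega$ has a limit as $\zeta\to E_*$ and $g'\to g$ in $Y$, and compute the limit in two ways. We have
\[
\frac{\mathcal G_\zeta-\mathcal G_{E_*}}{\zeta-E_*}=\Phi_\lambda+(\zeta+E_*)(D+\beta_*)K_\lambda,\qquad
K_\lambda=\frac{\Phi_\lambda-\Phi_0}{\lambda^2},\qquad
\nabla K_\lambda=-\frac{x}{4\pi|x|}\int_0^1te^{i\lambda t|x|}dt .
\]
The gradient of $K_\lambda$ is uniformly bounded and converges pointwise. Let $x$ be the variable of $g$ and $x'$ that of $g'$. By \eqref{mom}, we may replace $\beta_*K_\lambda(x-x')$ by $\beta_*(K_\lambda(x-x')-K_\lambda(-x'))$. The kernel of $\Omega$ then converges pointwise and is bounded by $C(|x-x'|^{-1}+\la x\ra)$. By Step 2, \eqref{riesz} and dominated convergence, the limit exists.

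Since $V$ is Hermitian, $(g,\psi_n)=(u,g_n)$. By \eqref{LS} and \eqref{zero}, this says that $(E_n-E_*)\Omega(E_n,g_n)=(g,\psi_{0,n})$. By \eqref{Gamma},
\[
|(g,\psi_{0,n})|\le Ck_n\,v_n^{-1/2}\|a_n\|\,\sup_\omega|P(E_n,\omega)\hat g(\lambda_n\omega)| .
\]
If $m=0$, this is $o(k_n)$. If $m>0$, it is $o(k_n^2)$, because $\hat g$ is Lipschitz and $\beta_*\hat g(0)=0$. In both cases it is $o(|E_n-E_*|)$. So the limit of $\Omega$ is zero.

On the other hand, $u\in L^2$ and $(H_0-E_*)u=-g$. For $\zeta=E_*+i\varepsilon$ this gives
\[
\Omega(\zeta,g)=\big(u,(H_0-E_*)(H_0-\zeta)^{-1}u\big)\to\|u\|^2\qquad(\varepsilon\downarrow0).
\]
Thus $u=0$, and $g=Vu=0$. This contradicts \eqref{zero}.
\end{proof}

\section{Time delay.}

\subsection{Proof of Theorem \ref{T1}.}

The differentiability of $S(E)$ is part of Lemma \ref{L:vir}. Assume Condition \ref{C1} and let $f\in\mathcal D$. By Proposition \ref{P:psi}, \eqref{tau} applies and $\|V\psi\|_Y\le Cv^{-1/2}\|a\|$. So \eqref{bound} gives
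\[
\sup_{R>0}\|\tau_R(E)\|\le Cv^{-2},\qquad E\in\Lambda .
\]
This proves the bound for $\delta_R\T(f)$. Since $m/k^2\le Cv^{-2}$, it follows from \eqref{asym} that $T(E)$ and the remainder in \eqref{asym} are also bounded by $Cv^{-2}$. The function $v^{-2}\|f_E\|^2$ is integrable. By dominated convergence,
\[
\delta_R\T(f)=\int_\Lambda\la f_E,T(E)f_E\ra\,dE
-\Im\int_\Lambda e^{2i\lambda R}\,\frac m{k^2}\la f_E,\mathcal P(S(E)-I)f_E\ra\,dE+o(1).
\]
The second integral tends to zero by the Riemann-Lebesgue lemma in the variable $\lambda$. This proves (i).

Under Condition \ref{C2}, \eqref{bound} and \eqref{comp} bound $\tau_R(E)$ uniformly in $R$ on compact subsets of $\Lambda\setminus\sigma_p(H)$. The same argument gives (ii). \qed

\subsection{Proof of Theorem \ref{T2}.}

In each part we use the uniform boundedness principle: a family of bounded Hermitian forms on a Banach space that is bounded at each vector is bounded in norm.

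For (i) and (ii) take $V=W(r)\beta_+$, where $\beta_+=(1+\beta)/2$ and $W$ is real with $|W|\le C\la r\ra^{-2}$. Let $E>m$, $e_1=(1,0,0,0)$ and $a_0=(2\pi)^{-1/2}\Pi(\omega)e_1$. Then $\|a_0\|=1$ and
\[
\beta_+\psi_0=\frac1{2\pi}\Big(\frac{E+m}k\Big)^{1/2}\frac{\sin kr}r\,e_1 .
\]
As $\beta_+(H_0+E)\beta_+=(E+m)\beta_+$, equation \eqref{LS} for $\beta_+\psi$ is the Lippmann-Schwinger equation of $-\Delta+(E+m)W$. So $\beta_+\psi$ is obtained by replacing $\sin kr$ with $e^{i\delta}u(r)$, where $\delta$ is the phase shift and $u$ is the real solution of
\[
-u''+(E+m)Wu=k^2u,\qquad u(0)=0,\qquad u=\sin(kr+\delta)+O(1/r).
\]
The last relation can be differentiated. The lower components of $\psi$ are $D\beta_+\psi/(E+m)$. Hence
\begin{equation}\label{swave}
2\pi\|\chi_R\psi\|^2=\frac{2(E+m)}k\int_0^R\Big(u^2+\frac{(u'-u/r)^2}{(E+m)^2}\Big)dr .
\end{equation}

\emph{Part (i).} We may assume that $\mu\le\la r\ra^{-2}$, since $\sum4^j\mu(2^j)=\infty$ implies $\sum\min(4^j\mu(2^j),1)=\infty$. Fix $E$ in the interior of $\mathcal I$. Integration by parts shows that $\int_0^R(u'-u/r)^2$, $\int_0^Ru'^2$ and $k^2\int_0^Ru^2$ differ by $O(1)$. The function $u'^2+k^2u^2$ tends to $k^2$, and its derivative is $2(E+m)Wuu'$. Therefore \eqref{swave} gives
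\[
\la a_0,\tau_R(E)a_0\ra=-\frac{2E(E+m)}{k^2}\int_0^\infty\min(r,R)\,W(r)\sin(2kr+2\delta)\,dr+O(1).
\]
Choose $W=-\varepsilon\mu(r)\sin2kr$, with $\varepsilon\in(0,1)$ so small that $\cos2\delta>0$. The total variation of $\min(r,R)\mu(r)$ is at most $2\int\mu$, so its integral against $\cos(4kr+2\delta)$ is $O(1)$. Thus, with some $c>0$,
\[
\la a_0,\tau_R(E)a_0\ra=c\int_0^\infty\min(r,R)\mu(r)\,dr+O(1)\to\infty .
\]
For each $R$, $\tau_R$ is continuous in the energy. So the norms of the forms $\delta_R\T$ on the spectral subspace of $\mathcal I$ tend to infinity, and (i) follows.

\emph{Part (ii).} We may assume $s\ge0$. Take $W=-\pi^2/(8m)$ for $r<1$ and $W=0$ otherwise. The wave number in the well is $k'=\pi/2+O(k^2)$. Matching at $r=1$ gives $k\cot(k+\delta)=k'\cot k'=O(k^2)$. Hence $\delta\to\pi/2$ modulo $\pi$ as $k\to0$.

Let $\varepsilon$ be small, $\varepsilon<k<2\varepsilon$ and $R=1/(8\varepsilon)$. Then $u^2\ge1/2$ on $(1,R)$, while for $W=0$ the integrand in \eqref{swave} is at most $1/16+O(k^2)$. So $\la a_0,\tau_R(E)a_0\ra\ge c\varepsilon^{-2}$.

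Let $\mathcal X$ be the Banach space of states with energy support in $[m,m+1]$ and finite norm
\[
\|f\|_{L^2_s}+\|\varrho(\bv)f\|+\|\bv^{-1/2}f\| .
\]
Each $\delta_R\T$ is a bounded form on $\mathcal X$, by Proposition \ref{P:psi} and \eqref{smooth}. Fix $0\ne\eta\in C_0^\infty(1,2)$ and put $\hat f_\varepsilon(\xi)=\varepsilon^{-3/2}\eta(|\xi|/\varepsilon)P_+(\xi)e_1$, where $P_+(\xi)$ is the positive energy projection, a smooth function of $\xi$. By \eqref{Gamma}, each $(f_\varepsilon)_E$ is a multiple of $a_0$, and $\|f_\varepsilon\|$ is bounded below. Thus $\delta_R\T(f_\varepsilon)\ge c\varepsilon^{-2}$, whereas $\|f_\varepsilon\|_{\mathcal X}=o(\varepsilon^{-1})$. This proves (ii).

\emph{Part (iii).} We trap particles of high energy in thin tubes. Choose a unit vector $e_0$ with $i\beta\alpha_1e_0=-e_0$. Then $(\alpha_1p_1+nx_1\beta)e^{-nx_1^2/2}e_0=0$. Cutting off, we find normalized $\varphi_n\in C_0^\infty((-1,1);\mathbb C^4)$ with $\|(\alpha_1p_1+nx_1\beta)\varphi_n\|\to0$. Let $O_n$ be disjoint discs of area at most $e^{-n}$ in the unit disc of the $(x_2,x_3)$-plane, and let $\eta_n\in C_0^\infty(O_n)$ be normalized. With $E_n$ to be chosen, put
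\[
U_n=e^{iE_n\alpha_1x_1},\qquad V=nx_1U_n\beta U_n^*\quad\text{on }(-1,1)\times O_n,
\]
and $V=0$ elsewhere. Then $V\in L^q$ for all $q<\infty$, so Condition \ref{C2} holds.

The operator $Z=\alpha_2p_2+\alpha_3p_3+m\beta$ anticommutes with $\alpha_1$. Therefore $u_n=(1+Z/(2E_n))U_n\varphi_n\eta_n$ satisfies
\[
(H-E_n)u_n=U_n(\alpha_1p_1+nx_1\beta)\varphi_n\eta_n+O(C_n/E_n)\quad\text{in }L^2,
\]
with $C_n$ independent of the energies. If $E_n\to\infty$ fast enough, then $\|u_n\|\to1$ and $\|(H-E_n)u_n\|\to0$. Also, $u_n$ is supported in $|x|<2$.

An eigenfunction with eigenvalue in $\Lambda$ vanishes outside a ball by Rellich's theorem. It then vanishes everywhere, since solutions of $|Du|\le|V'||u|$ with $V'\in L^{7/2}_{loc}(\mathbb R^3)$ have the unique continuation property \cite{Jer}. So by completeness $1_{[m+1,\infty)}(H)u_n=W_-f_n$, where $f_n$ has energy support in $[m+1,\infty)$, and $\|W_-f_n-u_n\|\to0$. For each $t_0$,
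\[
\int_{-t_0}^{t_0}\|\chi_2e^{-itH}W_-f_n\|^2dt\to2t_0\qquad(n\to\infty).
\]
These forms are thus not bounded uniformly in $t_0$. Hence $\T_2(W_-f)=\infty$ for some $f$ with energy support in $[m+1,\infty)$. Its free sojourn times are finite by \eqref{smooth}. \qed

\subsection{Proof of Theorem \ref{T3}.}

Put $I_R^\pm(f,g)=\int_0^\infty(e^{\mp itH_0}f,\chi_Re^{\mp itH_0}g)dt$ and $I_R^\pm(f)=I_R^\pm(f,f)$. The next proposition extends the expansion in \cite[Theorem 3.2]{NW} to $L^2_1$.

\begin{proposition}\label{P:I}
For $f\in L^2_1$, $\ I_R^+(f)=R\|\bv^{-1/2}f\|^2+\mathfrak t(f)+o(1)$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $R\ge1$. We treat the sum and the difference of $I_R^+$ and $I_R^-$ separately.

\emph{Step 1: the sum.} Let $a\in\h$ be in the domain of $\kappa$. By \eqref{der}, \eqref{far} and the last part of Lemma \ref{L:bdy}, $\En_0(r)\to\|a\|^2/\pi$. So \eqref{rel} gives
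\[
2\pi\|\chi_R\psi_0\|^2-\frac{2R}v\|a\|^2=\frac{2\pi R}{\lambda v}\int_R^\infty\frac{y_0}{r^2}dr-\frac{\pi m}{k^2}z_0(R)
=-\frac m{k^2}\la a,\mathcal Pa\ra\sin2\lambda R+o(1).
\]
The left side is bounded by $C(kv)^{-1}\|\kappa a\|\|a\|$. This follows from Lemma \ref{L:bdy} if $R\ge r_0$, and from \eqref{AH} if $R<r_0$. By Hardy's inequality,
\[
\int_\Lambda(kv)^{-1}\|\kappa f_E\|\|f_E\|dE\le\big\||p|^{-1}(\mathbf M^2+\tfrac14)^{1/2}f\big\|\,\|\bv^{-1}f\|\le C\|f\|_{L^2_1}^2 .
\]
Dominated convergence and the Riemann-Lebesgue lemma now give
\begin{equation}\label{sum}
I_R^+(f)+I_R^-(f)=2R\|\bv^{-1/2}f\|^2+o(1).
\end{equation}

\emph{Step 2: an exact formula.} We claim that
\begin{equation}\label{exact}
I_R^+(f)-I_R^-(f)=2\mathfrak t(f)\qquad\text{if }f=\chi_Rf\in L^2 .
\end{equation}
Both sides are continuous on $L^2_1$, so we may take $f\in C_0^\infty(\{|x|<R\})$. By Plancherel's theorem,
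\[
I_R^\pm(f)=\frac1{2\pi}\int_{\mathbb R}\|\chi_RR_0(E\pm i0)f\|^2dE .
\]
The two integrands agree for $|E|<m$. For $E\in\Lambda$ we apply \eqref{rel} to $\Psi^\pm=-\Rs^\pm Nf$.

The two boundary terms $Q(R)$ are equal. To see this, decompose $L^2(\mathbb S^2;\mathbb C^4)$ into orthogonal two-dimensional subspaces on which $\kappa$ is constant, $\beta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In each of them $w^\pm=c_\pm e^{\pm i\lambda r}(1,\pm i)+o(1)$. The difference $w=w^+-w^-$ solves \eqref{ode} with $h=0$, so $\la w,Jw\ra$ is constant. It vanishes at $r=0$, whence $|c_+|=|c_-|$. Beyond the support of $f$, \eqref{ode} is a real system of Bessel type, whose solutions are determined by their asymptotics. So there $w^-$ is a unimodular multiple of $\overline{w^+}$. As $Q$ is given by a real symmetric matrix, it takes the same value on both.

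Now $N(\Psi^+-\Psi^-)=-2\pi i\Gamma(E)^*f_E$, and $rw'$ corresponds to $(x\cdot\nabla+1)\Psi$. Hence \eqref{rel} gives
\[
\frac1{2\pi}\big(\|\chi_RN\Psi^+\|^2-\|\chi_RN\Psi^-\|^2\big)
=-k^{-2}\Im\big(\Gamma(E)^*f_E,\ (m\beta+2E(ip\cdot x-1))f\big).
\]
Integrate over $\Lambda$. The numbers $(|p|^{-2}f,\beta f)$ and $(H_0|p|^{-2}f,f)$ are real, so the result is $-2\Re(H_0|p|^{-2}f,p\cdot xf)=2\mathfrak t(f)$.

\emph{Step 3: a bilinear bound.} We claim that
\begin{equation}\label{bil}
|I_R^\pm(f,g)|\le CR\|\bv^{-1}f\|\,\|g\|,\qquad f,g\in\mathcal D .
\end{equation}
For $m=0$ this follows from \eqref{smooth}. Let $m>0$, and let $P_j$, $j\ge0$, be the spectral projection of $\bv$ for $(2^{-j-1},2^{-j}]$. Let $X_{jl}$ be the operator of the form $I_R^\pm(P_j\cdot,P_l\cdot)$. By \eqref{smooth}, $\|X_{jl}\|\le CR2^{(j+l)/2}$.

For $l\ge j+2$ we use instead $H_0X_{jl}-X_{jl}H_0=\pm iP_j\chi_RP_l$. Let $E'$ be the infimum of $|H_0|$ on the range of $P_j$, and $E''$ its supremum on the range of $P_l$. Then $E'\|X_{jl}\|\le\|\chi_RP_l\|+E''\|X_{jl}\|$. Since $|E|=m(1-v^2)^{-1/2}$, we have $E'-E''\ge c4^{-j}$. The Hilbert-Schmidt norm gives $\|\chi_RP_l\|\le C\min(1,(R2^{-l})^{3/2})\le CR2^{-l}$. So $\|X_{jl}\|\le CR2^{2j-l}$. In all cases $\|X_{jl}\|\le CR2^j2^{-|j-l|/2}$, and Schur's test gives \eqref{bil}.

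\emph{Step 4: the difference.} Let $f\in L^2_1$. By \eqref{bil} and Hardy's inequality,
\[
|I_R^\pm(f)-I_R^\pm(\chi_Rf)|\le CR\|\bv^{-1}(f+\chi_Rf)\|\,\|f-\chi_Rf\|\le C\|f\|_{L^2_1}\|f-\chi_Rf\|_{L^2_1}\to0 .
\]
Also $\mathfrak t(\chi_Rf)\to\mathfrak t(f)$. By \eqref{exact}, $I_R^+(f)-I_R^-(f)\to2\mathfrak t(f)$. Adding \eqref{sum} finishes the proof.
\end{proof}

The rest is the standard reduction of \cite{AC,NW}. With $u(t)=e^{-itH}W_-f$,
\begin{multline*}
\delta_R\T(f)-I_R^+(\bS f)+I_R^+(f)=\int_{-\infty}^0\big(\|\chi_Ru(t)\|^2-\|\chi_Re^{-itH_0}f\|^2\big)dt\\
+\int_0^\infty\big(\|\chi_Ru(t)\|^2-\|\chi_Re^{-itH_0}\bS f\|^2\big)dt .
\end{multline*}
The integrands tend to zero as $R\to\infty$, and \eqref{L1} provides an integrable majorant. Since $\bS$ is unitary and commutes with $\bv$, Proposition \ref{P:I} gives $\delta\T(f)=\mathfrak t(\bS f)-\mathfrak t(f)$.

Finally, in polar coordinates in momentum space,
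\[
\mathfrak t(f)=\Im\int|\xi|^{-1}\la(\alpha\cdot\xi+m\beta)\hat f,\ \partial_{|\xi|}\hat f\ra\,d\xi .
\]
The positive and negative energy parts of $\hat f$ are orthogonal at each $\xi$, so the two cross terms add up to a real number. In the diagonal terms substitute $P(E,\omega)\hat f(\lambda\omega)=Nf_E(\omega)/E$, and use $\Pi N^2\Pi=v^{-1}\Pi$ and the fact that $N\,dN/dE$ is Hermitian. This yields
\[
\mathfrak t(f)=\int_\Lambda\Im\la f_E,\partial_Ef_E\ra\,dE ,
\]
with an absolutely convergent integral. The same formula holds for $\bS f$. Where $S(E)$ is continuously differentiable, the difference of the two integrands is $\la f_E,T(E)f_E\ra$. This proves \eqref{EW}. \qed

\end{document}
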